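\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\res}[2]{\langle#1\rangle_{#2}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Permutation binomials $X^r(X^s+a)$ over $\F_{q^e}$\\ with $s$ dividing $q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The permutation binomials $X^r(X^{q-1}+a)$ of $\F_{q^e}$, $e\ge2$, were recently
classified by Fan and by Ni, Pang, Yu and Yuan. We extend the classification to
$X^r(X^s+a)$ with $s\mid q-1$. Our result covers every divisor $s$ when $q$ is
prime, and every divisor $s>7(q-1)/p$ when $q$ is an arbitrary power of a prime
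$p$. There is no restriction on $r$, on the nonzero coefficient $a$, or on $e\ge2$,
and there are no sporadic exceptions. In these ranges a permutation occurs only for
$s=q-1$, so it is a linearized binomial composed with a monomial.
\end{abstract}

\section{Introduction}

Let $q=p^f$ with $p$ prime. A permutation polynomial of a finite field is a
polynomial whose evaluation map is bijective. For monomials this property is a
coprimality condition, but no general description is known for binomials. A basic
invariant of a binomial $X^r(X^d+a)$ over $\F_{q^e}$ is $s=\gcd(d,q^e-1)$, and a
power substitution reduces to the case $d=s$. Over a prime field, Masuda and
Zieve~\cite{MZ} proved that a permutation binomial has $s>\sqrt p-1$. Over
extension fields $s$ can be much smaller than the square root of the field size,
as linearized binomials show.

Masuda, Rubio and Santiago~\cite{MRS} conjectured that linearized binomials
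composed with monomials account for all permutations $X^r(X^{q-1}+a)$ of
$\F_{q^e}$. This was proved independently by Fan~\cite{Fan} and by Ni, Pang, Yu
and Yuan~\cite{NPYY}. The result has since been extended to some multiples of
$q-1$: the exponent difference $d(q-1)$ is treated in~\cite{Fan} when
$\gcd(d,(q^e-1)/(q-1))=1$, and by Tang and Fan~\cite{TF} when this gcd is $2$.

Here we consider the divisors of $q-1$. Since $s$ is invariant under power
substitutions, a proper divisor cannot be reduced in this way to any of the cases
above. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $e\ge2$, $r\ge1$, $a\in\F_{q^e}^*$ and $q-1=ms$. Assume that $q$ is prime, or
that $p>7m$, or that $m=1$. Then $F(X)=X^r(X^s+a)$ permutes $\F_{q^e}$ if and only
if $s=q-1$ and

(i) $(-a)^{(q^e-1)/s}\ne1$;

(ii) $\gcd(r,q-1)=1$;

(iii) $r(q^h-1)\equiv q-1\pmod{q^e-1}$ for some $1\le h<e$ coprime to $e$.
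\end{theorem}

The case $m=1$ is the theorem of \cite{Fan,NPYY}, and our contribution is the case
$m\ge2$. For prime $q$ the classification is complete. For other $q$ we have not
been able to remove the condition $p>7m$, and we know of no counterexample without
it. The condition enters because the proof needs multipliers of size comparable to
$m$ to be single digits in base $p$.

\begin{corollary}\label{cor}
Let $e\ge2$, $r\ge1$ and $a\in\F_{q^e}^*$, and let $q$ and $m\mid q-1$ satisfy the
assumption of Theorem~\ref{thm:main}.

(a) If $m\ge2$ and $\gcd(d,q^e-1)=(q-1)/m$, then $X^r(X^d+a)$ does not permute
$\F_{q^e}$.

(b) If $q-1=kms$, then $X^r(X^s+a)^k$ permutes $\F_{q^e}$ if and only if $m=1$ and
(i)--(iii) hold.
\end{corollary}

For $r=1$, the permutations in (b) are sublinearized polynomials of the kind
studied by Cohen~\cite{Cohen}. We begin with the standard necessary conditions.

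\begin{proposition}\label{prop:elem}
If $F$ permutes $\F_{q^e}$, then $(-a)^{(q^e-1)/s}\ne1$, $s\ge2$ and $\gcd(r,s)=1$.
\end{proposition}
\begin{proof}
The first condition says that $F$ has no nonzero root, and it implies the second.
The third follows from $F(\zeta x)=\zeta^rF(x)$ for $\zeta^s=1$.
\end{proof}

The difficulty for $m\ge2$ is that the power sums used for $s=q-1$ retain only one
term in $m$, so they may vanish simply by being empty. We restore the missing terms
by passing to multiples and to neighbouring points in a plane lattice of exponent
pairs. This shows that $mr$ satisfies the congruence in (iii), and a separate
argument then excludes these exponents.

Section~2 sets up the exponent pairs and a criterion in terms of carries.
Section~3 contains three lemmas on isolated pairs. Section~4 proves the congruence
for $mr$, using three arithmetic propositions of~\cite{NPYY} in its last step.
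Section~5 excludes the remaining exponents, and Section~6 deduces
Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\section{Preliminaries}

Put $n=ef$, $M=q^e-1$, $L_h=(q^h-1)/(q-1)$ and $L=L_e$, so that $M=msL$. We write
$\res zN$ for the least nonnegative residue of $z$ modulo $N$, $\{x\}$ for the
fractional part of $x$, and $v_p$ for the $p$-adic valuation. In Sections~2--5 we
assume that $m\ge2$ and that $F$ permutes $\F_{q^e}$.

\subsection{Admissible pairs and power sums}

A \emph{pair} is an element $V=(i,j)$ of $\mathbb Z^2$, and its \emph{sum} is
$S=i+j$. It is \emph{admissible} if
\[
s\mid S\qquad\text{and}\qquad i+rS/s\equiv0\pmod{mL}.
\]
The admissible pairs form a group containing $M\mathbb Z^2$. Let $E=(L,-L)$. Two
admissible pairs with the same sum differ by a multiple of $mE$. A nonzero
admissible pair is \emph{isolated} if $0\le i,j<mL$, that is, if it is the only
nonnegative admissible pair with its sum. For $0<S<M$ with $s\mid S$, expanding
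Hermite's identity $\sum_xF(x)^S=0$ gives
\begin{equation}\label{eq:hermite}
\sum_{\substack{(i,j)\text{ admissible}\\ i,j\ge0,\ i+j=S}}\binom Si a^j=0.
\end{equation}

A pair is \emph{weakly admissible} if $q-1\mid S$ and $L\mid i+rS/s$. On the group
of these pairs,
\[
\kappa(V)=(i+rS/s)/L \bmod m
\]
is a homomorphism to $\mathbb Z/m\mathbb Z$. It satisfies $\kappa(E)=1$, and
$\kappa(V)=0$ exactly when $V$ is admissible.

Composing $F$ with inversion shows that $X^{r'}(X^s+a^{-1})$ is also a permutation,
where $r'\ge1$ and $r'\equiv-r-s\pmod M$. We call the passage to this binomial
\emph{reflection}. It interchanges the coordinates of admissible and of weakly
admissible pairs, and it changes the sign of $\kappa$.

The next lemma is an analogue of the bound of Masuda and Zieve~\cite{MZ}.

\begin{lemma}\label{lem:prime}
If $q=p$, then $s>m$.
\end{lemma}
\begin{proof}
Suppose that $2\le s\le m$. As $\gcd(r,s)=1$, the interval $[r/m,(r+s)/m]$ contains
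at most one integer. Let $K\ge1$ be least such that it contains a fraction
$\ell/K$. Its length is at least $1/(m-1)$, so $K<m$. The numerator $\ell$ is
unique, because for $K\ge2$ every interval $[\ell/K,(\ell+1)/K]$ contains a
fraction with denominator $K-1$. Put $x=m\ell-rK$. For $S=sKL$, the only term of
\eqref{eq:hermite} has $i=xL$. By Lucas' theorem its coefficient is
$\binom{sK}{x}^e\not\equiv0\pmod p$, a contradiction.
\end{proof}

If $q=p$ and $s\ge7$, then $p>7m$. It is therefore enough to derive a contradiction
from the following hypothesis, which is in force until the end of Section~5.

\begin{hypothesis}\label{hyp}
$F$ permutes $\F_{q^e}$ and $m\ge2$. Either $p>7m$, or $q=p$ and $m<s\le6$.
\end{hypothesis}

In both cases $p>3m\ge6$. If $f>1$, then $p>7m$.

\subsection{A criterion in terms of carries}

Let $V=(i,j)$ be a pair with $M\nmid S$. Its \emph{carries} are
\[
c_\nu=\{p^{n-\nu}i/M\}+\{p^{n-\nu}j/M\}-\{p^{n-\nu}S/M\}\in\{0,1\}
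\qquad(0\le\nu\le n).
\]
We have $c_0=c_n$, and we read the index modulo $n$. Put $C(V)=c_1+\dots+c_n$. If
$i_\nu,j_\nu,S_\nu$ are the base-$p$ digits of $\res iM,\res jM,\res SM$, then
$i_\nu+j_\nu+c_\nu=S_\nu+pc_{\nu+1}$. Hence
\begin{equation}\label{eq:mono}
S_\nu=0\ \Longrightarrow\ c_\nu\le c_{\nu+1},\qquad
S_\nu=p-1\ \Longrightarrow\ c_\nu\ge c_{\nu+1}.
\end{equation}
Moreover, once $i,j,S$ are replaced by their residues modulo $M$,
\begin{equation}\label{eq:carry}
\res i{p^\nu}+\res j{p^\nu}+c_0=\res S{p^\nu}+p^\nu c_\nu,
\quad\text{so}\quad c_\nu=1\iff\res i{p^\nu}+c_0>\res S{p^\nu}.
\end{equation}

The \emph{companions} of $V$ are the pairs $V+tE$ with $m\mid t$ and $0<t<q-1$. The
following criterion comes from the standard expansion of a binomial Weil sum in
Gauss sums; compare~\cite{AKL}.

\begin{lemma}\label{lem:criterion}
Every admissible pair $V$ with $M\nmid S$ has a companion $V'$ with $C(V')\le C(V)$.
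\end{lemma}
\begin{proof}
Let $\omega$ be the Teichm\"uller character of $\F_{q^e}^*$, let $\theta$ be the
canonical additive character, and put $G(i)=\sum_{y\ne0}\omega^{-i}(y)\theta(y)$.
Then $\theta(y)=M^{-1}\sum_{i\bmod M}G(i)\omega^i(y)$ for $y\neq0$. So for all
$u\ne0$,
\[
-1=\sum_{x\ne0}\theta(uF(x))
=\frac1M\sum_{\substack{i,j\bmod M\\ (r+s)i+rj\equiv0}}
G(i)G(j)\,\omega^j(a)\,\omega^{i+j}(u).
\]
The coefficient of the nontrivial character $\omega^S$ must vanish. Its terms are
indexed by $V$ and its companions. By Stickelberger's theorem
\cite[Theorem~11.2.1]{BEW}, $(p-1)v_p(G(i))$ is the base-$p$ digit sum of
$\res iM$. The term indexed by $V'$ therefore has valuation $C(V')$ plus a constant
depending only on $S$. In a vanishing sum the least valuation is attained at least
twice.
\end{proof}

We record how this applies to an isolated pair $V$ with $S<Aq^{e-1}$, where
$A\le p$. It has $c_n=0$, so \eqref{eq:mono} gives $c_{n-f+1}=\dots=c_n=0$. A
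companion $V'=V+tE$ has residues $i'=i+tL$ and $j'=j-tL+M$, so its carries satisfy
$c'_{n-f+1}\le\dots\le c'_n=c'_0=1$. Let $\ell$ be the number of zeros among these
$f$ carries. By \eqref{eq:carry},
\begin{equation}\label{eq:top}
0\le\ell<f,\qquad c'_{n-f+1}+\dots+c'_n=f-\ell,\qquad
\res{\lfloor i'/q^{e-1}\rfloor}{p^\ell}<A.
\end{equation}

\section{Restrictions on isolated pairs}

For $0\le b\le e-2$ put $T_b=q^{e-1}-q^b$. Since $T_b/L>(1-1/q)^2$ and
$q\ge2(m+1)$,
\begin{equation}\label{eq:T}
\frac m{m+1}L<T_b<L.
\end{equation}
Let $\Lambda_b$ be the lattice of admissible pairs $V$ whose sum is an integer
multiple $A(V)T_b$ of $T_b$. By \eqref{eq:T}, an isolated $V\in\Lambda_b$ has
$1\le A(V)<3m<p$. For $1\le A\le p$, the digits of $AT_b$ can be read from
\begin{equation}\label{eq:digits}
AT_b=(A-1)q^{e-1}+(q^{e-1}-pq^b)+(p-A)q^b.
\end{equation}
Our first lemma takes the place of the lifted Hermite identity
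\cite[Proposition~3.2]{NPYY}.

\begin{lemma}\label{lem:blocked}
Let $V=(i,j)\in\Lambda_b$ be isolated. Then $c_{bf+1}=1$. Equivalently,
$0<\res{-i}{pq^b}<A(V)q^b$.
\end{lemma}
\begin{proof}
If $c_{bf+1}=0$, then \eqref{eq:mono} and \eqref{eq:digits} give $c_\nu=0$ for
$bf<\nu\le n-f$, so $C(V)\le bf$. Every companion has
$c'_n=c'_1=\dots=c'_{bf}=1$, which contradicts Lemma~\ref{lem:criterion}. The
equivalence is \eqref{eq:carry}.
\end{proof}

\begin{lemma}\label{lem:block}
Let $S=Aq^{e-1}-q+R>0$ with $1\le A\le m$ and $0\le R<q$. No nonnegative
admissible pair $(i,j)$ with sum $S$ satisfies both of the following conditions:

(a) $\res iq\le R$;

(b) either $f=1$, or both $\res ip$ and $\res jp$ lie in $[A,p-A]$.
\end{lemma}
\begin{proof}
Such a pair $V$ is isolated. Condition (a) gives $c_f=0$, so
$C(V)=c_1+\dots+c_{f-1}$ by \eqref{eq:mono}. Let $V'=V+tE$ be a companion, and let
$\ell$ be as in \eqref{eq:top}. Since $L=q^{e-1}+L_{e-1}$, we have
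$t\le\lfloor i'/q^{e-1}\rfloor\le t+A$. Thus $t\equiv t'\pmod{p^\ell}$ for some
$t'$ with $-A\le t'<A$, and
\[
i'\equiv i+t',\qquad j'\equiv j-t'-1\pmod{p^\ell}.
\]
By (b), if $\ell\ge1$ these shifts change only the last digits. Hence
$\res{i'}{p^\nu}+\res{j'}{p^\nu}+1=\res i{p^\nu}+\res j{p^\nu}$, and so
$c'_\nu=c_\nu$, for $1\le\nu\le\ell$. It follows that
$C(V')\ge c_1+\dots+c_\ell+f-\ell>C(V)$, which contradicts
Lemma~\ref{lem:criterion}.
\end{proof}

The third lemma turns congruences modulo $p$ into equalities.

\begin{lemma}\label{lem:lift}
Suppose that $p>7m$ and that $\Lambda_b$ contains two linearly independent isolated
pairs. Let $\psi:\Lambda_b\to\mathbb Z$ be additive, with
$\res{\psi(V)}p\le A(V)$ for every isolated $V$. Then there is an additive map
$\Psi:\Lambda_b\to\mathbb Z$ such that $\Psi\equiv\psi\pmod p$ and
$\Psi(V)=\res{\psi(V)}p$ for every isolated $V$.
\end{lemma}
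\begin{proof}
List the isolated pairs that are primitive in $\Lambda_b$ as $V_1,V_2,\dots$ in
order of slope, and put $\psi_k=\res{\psi(V_k)}p$. The triangle with vertices
$0,V_k,V_{k+1}$ lies in $[0,mL)^2$, so it contains no other lattice point. Thus
$V_k,V_{k+1}$ is a basis of $\Lambda_b$. Consequently any three consecutive terms
satisfy $V_{k-1}+V_{k+1}=a_kV_k$ with a positive integer $a_k$. The integers
$\psi_{k-1}+\psi_{k+1}$ and $a_k\psi_k$ are congruent modulo $p$, and both lie
between $0$ and $A(V_{k-1})+A(V_{k+1})<6m$. They are therefore equal.

Define $\Psi$ by $\Psi(V_1)=\psi_1$ and $\Psi(V_2)=\psi_2$. Then
$\Psi\equiv\psi\pmod p$, and $\Psi(V_k)=\psi_k$ for all $k$ by induction. Every
isolated $V$ is a positive multiple of some $V_k$, so $0\le\Psi(V)\le A(V)<p$.
\end{proof}

\section{Reduction to the exponent congruence}

The aim of this section is the following statement.

\begin{proposition}\label{prop:congruence}
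There exists $1\le h<e$ with $mrL_h\equiv1\pmod L$.
\end{proposition}

We use the quotients introduced in~\cite{NPYY}, with $mr$ in place of $r$. Put
$\bar r=\res{mr}L$, and for $1\le h<e$ write
\[
\bar rL_h=n_hL+\rho_h,\qquad0\le\rho_h<L.
\]
Call $h$ \emph{regular} if $0<\rho_h\le L-q^h$. A pair $(i,j)$ with sum $(q-1)K$ is
weakly admissible exactly when $i\equiv-\bar rK\pmod L$. Hence $h$ is irregular if
and only if some nonnegative weakly admissible pair has sum $q^h-1$.

\subsection{The structure of an irregular index}

\begin{lemma}\label{lem:irregular}
Let $(i_0,j_0)$ be a nonnegative weakly admissible pair with sum $q^h-1$, where
$1\le h<e$. Put $b=e-1-h$ and $P=q^b(i_0,j_0)$. Then $m$ is even, $\kappa(P)=m/2$,
$2i_0\equiv2j_0\equiv-1\pmod p$, and both coordinates of $(m+1)P$ are at least
$mL/2$.
\end{lemma}
\begin{proof}
The pair $P$ has sum $T_b$, and $\Lambda_b$ consists of the pairs $AP+tE$ with
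$t\equiv-A\kappa(P)\pmod m$. Put $\psi(AP+tE)=-Ai_0-t$. If $V=AP+tE=(i,j)$ is
isolated, then $|t|<A$ by \eqref{eq:T}, and so $|t|L_b<q^b$. Since
$-i\equiv q^b\psi(V)-tL_b\pmod{pq^b}$, Lemma~\ref{lem:blocked} gives
\begin{equation}\label{eq:psi}
\res{\psi(V)}p\le A,\qquad\text{and}\qquad0<\res{\psi(V)}p<A\ \text{ if }t=0.
\end{equation}
In particular $P$ is not admissible. The pair $mP$ is isolated, so
$\sigma=\res{-mi_0}p$ satisfies $0<\sigma<m$. After a reflection, we may assume
that $U=P+t_0E$ is admissible for some $t_0$ with $1\le t_0\le m/2$.

Put $x=q^bi_0/L\in[0,1)$ and $V_\tau=mP+\tau U$ for $\tau\in\mathbb Z$. The first
coordinate of $V_\tau$ is $(mx+\tau(x+t_0))L$. The second coordinate of $U$ is
negative, and by \eqref{eq:T} the sum of $V_\tau$ is larger than $mL$ for
$\tau\ge1$ and smaller than $mL$ for $\tau\le0$. Hence $V_\tau$ is isolated if and
only if
\begin{equation}\label{eq:range}
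0\le mx+\tau(x+t_0)<m.
\end{equation}
The integer solutions form an interval $[-\tau_1,\tau_2]$ containing $0$. With
$J=\tau_1+\tau_2$ we have $m<(J+2)(t_0+1)$.

\medskip\noindent{\bf Claim.} $J=0$.

\noindent{\it Proof of Claim.}
Suppose first that $p>7m$ and $J\ge1$. Let $\Psi$ be given by Lemma~\ref{lem:lift},
and put $\Delta=\Psi(U)$ and $\mu=\Psi(mE)$. We have
$0\le\sigma+\tau\Delta\le m+\tau$ for $\tau=-\tau_1$ and $\tau=\tau_2$, so
$J|\Delta|\le m+J$. Since $m/J<3(t_0+1)$, this gives $|\Delta|\le3t_0+3\le6t_0$.

On the other hand, $m\Delta=\sigma+t_0\mu$ and $\mu\equiv-m\pmod p$. Also
$\mu\ne-m$, because $m\nmid\sigma$. Thus $\mu>6m$ or $\mu<-8m$. In either case
$|\Delta|>6t_0$, a contradiction.

Suppose next that $p=ms+1$ with $m<s\le6$. Then $t_0\le2$ and
$i_0\equiv\sigma s\pmod p$. Using $1\le\sigma\le m-1$, we find
\[
\res{\psi(V_1)}p=p-\sigma(s-1)-t_0\ge m+s-t_0>m+1,\qquad
\res{\psi(V_{-1})}p=\sigma(s+1)+t_0>m-1.
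\]
For the second equality, note that $\sigma(s+1)+t_0\le p-2+m-s+t_0<p$. By
\eqref{eq:psi}, neither $V_1$ nor $V_{-1}$ is isolated. $\square$

\medskip
By the Claim and \eqref{eq:range}, $(m-1)x<t_0$ and $(m+1)x+t_0\ge m$. These imply
$2t_0>m-1$. So $t_0=m/2$ and $(m+1)x\ge m/2$. Because $t_0=m/2$, the same argument
applies after reflection and bounds the second coordinate. Finally $2P$ is
isolated, so $-2i_0\equiv1\pmod p$ by \eqref{eq:psi}, and $i_0+j_0\equiv-1\pmod p$.
\end{proof}

\subsection{The index $e-1$}

\begin{proposition}\label{prop:last}
The index $e-1$ is regular.
\end{proposition}
\begin{proof}
Otherwise Lemma~\ref{lem:irregular} applies to a pair $P=(i_0,j_0)$ with sum
$T=T_0$. Put $D=i_0-j_0$, so that $p\mid D$. For $1\le A\le p$ and $0\le i\le AT$,
Lucas' theorem and \eqref{eq:digits} give
\begin{equation}\label{eq:lucas}
\binom{AT}i\equiv\pm\binom{A-1}{\lfloor i/q^{e-1}\rfloor}\binom{p-A}{\res ip}\pmod p.
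\end{equation}
We prove three claims and then construct a pair forbidden by Lemma~\ref{lem:block}.

\medskip\noindent{\bf Claim 1.} $s$ is even.

\noindent{\it Proof of Claim 1.}
The integers $i=(m+1)i_0-mL/2$ and $j=(m+1)j_0-mL/2$ are nonnegative, and
$i+j<q^{e-1}$. Both have residue $(p-2m-1)/2$ modulo $p$. The nonnegative
admissible pairs with sum $(m+1)T$ are $(i,j+mL)$ and $(i+mL,j)$. By
\eqref{eq:lucas}, their binomial coefficients are nonzero modulo $p$ and equal up
to sign. So \eqref{eq:hermite} gives $a^{mL}=\pm1$. As $m$ is even,
Proposition~\ref{prop:elem} forces $a^{mL}=-1$, and then $(-1)^s=a^M=1$. $\square$

\medskip\noindent{\bf Claim 2.} $|D|<L_{e-1}$.

\noindent{\it Proof of Claim 2.}
We may assume $D\ge0$. Suppose that $2i_0\ge L$. Then the nonnegative admissible
pairs with sum $2mT$ are $2mP$ and $2mP-mE$. Their first coordinates have residues
$p-m$ and $p-2m$ modulo $p$. By \eqref{eq:lucas}, exactly one term of
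\eqref{eq:hermite} is nonzero, which is impossible. Hence
$D=2i_0-T<L-T=L_{e-1}+1$. Also $D\ne L_{e-1}$, since $p\mid D$. $\square$

\medskip\noindent{\bf Claim 3.} $q\mid D$.

\noindent{\it Proof of Claim 3.}
Otherwise we may assume that $D>0$ and $d=v_p(D)<f$. The pair $2P=(T+D,T-D)$ is
isolated, and \eqref{eq:carry} gives $C(2P)=d$. For a companion $V'=2P+tE$ we have
$\lfloor i'/q^{e-1}\rfloor=t+1$ by Claim~2. So $t\equiv-1$ or $0\pmod{p^\ell}$,
with $\ell$ as in \eqref{eq:top}. For $1\le\nu\le\min(\ell,d)$ it follows that
$i'\equiv-2$ or $-1\pmod{p^\nu}$, and hence $c'_\nu=1$ by \eqref{eq:carry}. Thus
$C(V')\ge f-\ell+\min(\ell,d)>d$, contrary to Lemma~\ref{lem:criterion}. $\square$

\medskip
Since $m$ is even, there is an admissible pair $U$ with sum $-(q-1)/2$. The pair
$qP-(M,0)$ is weakly admissible, with sum $-(q-1)$ and $\kappa=m/2$. Therefore
\[
2U=qP-(M,0)+k(m/2)E\qquad\text{with $k$ odd}.
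\]
The coordinates of $2U$ differ by $qD+(k-s)mL$. Adding $mE$ to $U$ increases $k$
by $4$, so by Claim~1 we may assume that $\varepsilon=k-s$ equals $\pm1$.

Put $A=m/2+1$. Let $(i,j)=AP+U$ if $A$ is even, and
$(i,j)=AP+U-\varepsilon(m/2)E$ if $A$ is odd. This pair is admissible, and
\[
2(i+j)=(m+2)T-(q-1),\qquad2(i-j)=(q+m+2)D\pm mL.
\]
After a reflection the last sign is $+$. By Claim~1 and Hypothesis~\ref{hyp} we
have $4\mid q-1$ and $q\ge4m+1$. Claim~2 and the identities $T=L-L_{e-1}-1$ and
$L=qL_{e-1}+1$ now give
\[
4\min(i,j)\ge(m+2)T-(q-1)-(q+m+2)(L_{e-1}-1)-mL=(q-2m-4)L_{e-1}+3>0.
\]
By Claim~3, $4i\equiv-1$ and $j\equiv i-m/2\pmod q$. The sum of the pair is
$Aq^{e-1}-q+R$ with $R=(q-1-m)/2$, and $\res iq=(q-1)/4\le R$. If $f>1$, then
$p>7m$ and $\res ip$ is $(p-1)/4$ or $(3p-1)/4$. Hence $\res ip$ and
$\res jp=\res ip-m/2$ both lie in $[A,p-A]$. This contradicts
Lemma~\ref{lem:block}.
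\end{proof}

We have $q\rho_{e-1}\equiv-\bar r\pmod L$, and Proposition~\ref{prop:last} gives
$0<q\rho_{e-1}<L$. Therefore
\begin{equation}\label{eq:rbar}
\bar r=L-q\rho_{e-1},\qquad1\le\bar r\le L-q,\qquad\bar r=qn_{e-1}+1.
\end{equation}
In particular, the index $1$ is regular and $n_1=0$. Also
$\rho_h\equiv1-n_h\pmod q$ for all $h$.

\subsection{Divisibility of the quotients}

\begin{proposition}\label{prop:quotient}
Let $h$ and $k$ be regular indices with $h+k=e$. If $q\mid n_k$ and
$n_h+n_k\equiv n_{e-1}\pmod{q-1}$, then $q\mid n_h$.
\end{proposition}
\begin{proof}
Suppose that $\delta=\res{n_h}q\ne0$. Put $\rho_h^+=\rho_h+q^h-1$ and
$\rho_k^+=\rho_k+q^k-1$. By regularity both lie in $(0,L)$. The pair
\[
W=\bigl((\rho_k-L)/q,\ L-\rho_k^+/q\bigr)
\]
is integral and has sum $T_{k-1}=(q-1)q^{k-1}L_h$. It is weakly admissible because
$q^kL_h=L-L_k$. The same identity and \eqref{eq:rbar} give
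\begin{equation}\label{eq:dual}
\rho_k-L+q^k\rho_h=(qn_{e-1}-n_k-q^kn_h)L\equiv0\pmod M.
\end{equation}

We first describe the carries of $V=AW+tE$, where $1\le A\le p$ and neither
coordinate of $V$ is divisible by $M$. Let $V^*$ be the pair with sum $AT_{h-1}$
and first coordinate $A(\rho_h-(\delta-1)M)/q-tL$. By \eqref{eq:dual},
$V^*\equiv-q^hV\pmod M$. Hence
\begin{equation}\label{eq:flip}
c_{(k-1)f+\nu}(V)=1-c_{n-f+\nu}(V^*)\qquad\text{for all }\nu.
\end{equation}
By \eqref{eq:mono} and \eqref{eq:digits}, the carries $c_{n-f+\nu}(V)$ with
$1\le\nu\le kf$ are nondecreasing. Let $\alpha(V)$ be the number of zeros among
them. Define $\alpha(V^*)$ in the same way, with $h$ in place of $k$. Then
\begin{equation}\label{eq:C}
C(V)=kf-\alpha(V)+\alpha(V^*).
\end{equation}

To a pair $(i,j)$ attach the interval $I(i,j)=[-qj/M,\,qi/M]$. The intervals $I(V)$
and $I(V^*)$ have length less than $p$. So for $1\le\nu\le f$, the definition of
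the carries shows that $\alpha(V)\ge\nu$ if and only if $I(V)$ contains a multiple
of $p^\nu$, and likewise for $V^*$. Direct substitution gives
\begin{equation}\label{eq:intervals}
(q-1)I(V)=tq-A\mathcal J,\qquad(q-1)I(V^*)=A\mathcal J^*-A\delta(q-1)-tq,
\end{equation}
where $\mathcal J=[1-\rho_k/L,\ q-\rho_k^+/L]$ and
$\mathcal J^*=[\rho_h^+/L,\ q-1+\rho_h/L]$. Both $\mathcal J$ and $\mathcal J^*$
contain $[1,q-1]$ and are contained in $(0,q)$.

\medskip\noindent{\bf Claim.} If $f>1$, then either $p\mid\delta$, or $m$ is odd
and $2\delta\equiv\pm1\pmod p$.

\noindent{\it Proof of Claim.}
Choose $t_0\in[1,m]$ such that $W+t_0E$ is admissible. The coordinates of $AW+tE$
are $tL-A(L-\rho_k)/q$ and $(A-t)L-A\rho_k^+/q$. Since isolated pairs have $A<p$,
this pair is isolated exactly when
\begin{equation}\label{eq:square}
t\equiv t_0A\pmod m,\qquad1\le t\le m,\qquad1\le A-t\le m.
\end{equation}
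Its coordinates then lie in $(0,M)$. For such a pair $V$, Lemma~\ref{lem:blocked}
and \eqref{eq:flip} show that $I(V^*)$ contains a multiple $u$ of $p$. By
\eqref{eq:intervals}, $-t<(q-1)(u+A\delta+t)<Aq-t$. Thus
$\psi(AW+tE)=A\delta+t$ satisfies $\res{\psi(V)}p\le A$ on isolated pairs.

If $2t_0=m+1$, then $m$ is odd and $(A,t)=(2,1)$ satisfies \eqref{eq:square}. So
$2\delta\equiv0$ or $\pm1\pmod p$, as required.

Otherwise, \eqref{eq:square} has two solutions whose ratios $t/A$ differ by at
least $1/6$. To see this, use the symmetry $(t,t_0)\mapsto(A-t,m+1-t_0)$ of
\eqref{eq:square} to assume $t_0\le m/2$. Then $(2m,m)$, $(m+1,t_0)$ and
$(m+2,2t_0)$ are solutions. Their ratios are $1/2$, $\lambda=t_0/(m+1)$ and a
number at least $3\lambda/2$, and $\max(1/2-\lambda,\lambda/2)\ge1/6$.

Apply Lemma~\ref{lem:lift} to $\Lambda_{k-1}$, and write
$\Psi(AW+tE)=A\Delta+t\mu/m$, where $\Delta\in\mathbb Q$ and
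$\mu=\Psi(mE)\equiv m\pmod p$. On isolated pairs $0\le\Psi/A\le1$, so
$|\mu|\le6m$. As $p>7m$, this forces $\mu=m$. Now $\Delta=\Psi(W+t_0E)-t_0$ is an
integer congruent to $\delta$ modulo $p$. At $(A,t)=(2m,m)$ we get
$0\le2m\Delta+m\le2m$, so $\Delta=0$ and $p\mid\delta$. $\square$

\medskip
For $1\le t\le s$, consider the admissible pair $V_t=m(W+tE)$. Its coordinates lie
in $(0,M)$ and $(-M,0)$, respectively. Let $Y_t=\{t,t+s,\dots,t+(m-1)s\}$. By
\eqref{eq:intervals}, the integers in $I(V_t)$ are $(tq-y)/s$, and those in
$I(V_t^*)$ are $(y-\delta(q-1)-tq)/s$, with $y\in Y_t$. Consequently
\[
\alpha(V_t)=\max_{y\in Y_t}v_p(y),\qquad
\min(\alpha(V_t^*),f)=\max_{y\in Y_t}v_p(y+\delta).
\]

Put $d=v_p(\delta)<f$, and choose $t_1$ with $q-\delta\in Y_{t_1}$. No other
element of $Y_{t_1}$ is divisible by $p$. This is clear if $f=1$, and it follows
from $m<p$ if $p\mid\delta$. In the remaining case of the Claim,
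$2m(q-\delta+\tau s)\equiv\mp m-2\tau\pmod p$ for $|\tau|<m$, and the right side is
odd and of absolute value less than $3m$.

Hence $\alpha(V_{t_1})=d$, and $C(V_{t_1})\ge kf+f-d$ by \eqref{eq:C}. For
$t\ne t_1$ we have $\alpha(V_t^*)<f$ and $\alpha(V_t)\ge\min(\alpha(V_t^*),d)$, so
$C(V_t)<kf+f-d$. Modulo $M$, the pairs $-V_t$ with $t\ne t_1$ are the companions of
$-V_{t_1}$, and $C(-V_t)=n-C(V_t)$ for every $t$. This contradicts
Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{The remaining indices}

The power sum in the next proof is of a shape similar to those used by
Fan~\cite{Fan}.

\begin{proposition}\label{prop:regular}
Every index $1\le h<e$ is regular.
\end{proposition}
\begin{proof}
Suppose that $h$ is irregular, and let $b$ and $P=q^b(i_0,j_0)$ be as in
Lemma~\ref{lem:irregular}. Write $m=2g$. By Proposition~\ref{prop:last}, $b\ge1$.

Proposition~\ref{prop:quotient}, applied to the indices $e-1$ and $1$, gives
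$q\mid n_{e-1}$. Put $z=-\rho_{e-1}$. Then $z\equiv-1\pmod q$ and $-L/q<z<0$. The
pair $W=(z,T_0-z)$ is the unique weakly admissible pair with sum $T_0$ whose first
coordinate lies in $(-L,0)$. The second coordinate of $W+E$ also lies in $(-L,0)$,
so reflection replaces $\kappa(W)$ by $-\kappa(W)-1$. We may therefore assume that
$\kappa(W)$ is odd.

The pair $(i,j)=P+gW$ is then admissible. It is nonnegative, since
$q^bi_0\ge gL/(m+1)>gL/q$. Its sum is
\[
S=(g+1)q^{e-1}-q^b-g<mL,
\]
so it is isolated. The digits of $S$ are $p-g$ in position $0$, $p-2$ in position
$bf$, $g$ in the leading position $n-f$, and $p-1$ in all other positions below
$n-f$. We have $i\le S$ and $i\equiv-g\pmod p$. By \eqref{eq:hermite} and Lucas'
theorem, the digit of $i$ in position $bf$ must therefore be $p-1$.

We compute this digit. From $i_0\equiv-\bar rL_h$ and $\bar r\equiv qz\pmod L$,
together with $q^{b+1}L_h=L-L_{b+1}$, we obtain
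\[
q^bi_0-L_{b+1}z=tL
\]
for an integer $t$. Here $0<t<1+L_{b+1}/q$, so $1\le t\le L_b+1$. Multiplying the
displayed equation by $q-1$ gives $z\equiv q^bi_0-t\pmod{q^{b+1}}$. Thus
\[
i\equiv(g+1)q^bi_0-gt\pmod{q^{b+1}},\qquad0<gt\le mL_b<q^b.
\]
The digit in position $bf$ is therefore congruent to $(g+1)i_0-1$ modulo $p$. It is
not $p-1$, because $g+1<p$ and $2i_0\equiv-1\pmod p$. This is a contradiction.
\end{proof}

The last step uses the following results of Ni, Pang, Yu and Yuan. They are
statements about integers and involve no permutation hypothesis. Part (a) is
\cite[Proposition~4.6]{NPYY} together with the congruence established in the proof
of \cite[Proposition~4.7]{NPYY}. Part (b) is \cite[Proposition~5.1]{NPYY}.

\begin{lemma}[\cite{NPYY}]\label{lem:NPYY}
Let $e\ge3$, $1\le\bar r<L$ and $\bar r\equiv1\pmod q$. Suppose that
$\bar rL_h=n_hL+\rho_h$ with $0<\rho_h\le L-q^h$ for all $1\le h<e$.

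(a) If $h$ is the largest index with $q\nmid n_h$, then $q\mid n_{e-h}$ and
$n_h+n_{e-h}\equiv n_{e-1}\pmod{q-1}$.

(b) If $q\mid n_h$ for all $h$, then $\bar rL_h\equiv1\pmod L$ for some $1\le h<e$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:congruence}]
If $e=2$, then $\bar r=1$ by \eqref{eq:rbar}. If $e\ge3$, then
Lemma~\ref{lem:NPYY} applies by \eqref{eq:rbar} and
Proposition~\ref{prop:regular}. Part (a) and Proposition~\ref{prop:quotient} show
that every $n_h$ is divisible by $q$. Part (b) gives the congruence.
\end{proof}

\section{From the exponent congruence to a contradiction}

For $e\ge3$ we finish by counting collisions, as Tang and Fan~\cite{TF} do for the
exponent difference $2(q-1)$. In our situation Weil's bound is sufficient.

\begin{proposition}\label{prop:higher}
Hypothesis~\ref{hyp} cannot hold with $e\ge3$.
\end{proposition}
\begin{proof}
Let $h$ be as in Proposition~\ref{prop:congruence}. Then $\gcd(r,L)=1$ and
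$m(r+s-rq^h)\equiv0\pmod M$. Let $K$ be the group of $m$-th powers in
$\F_{q^e}^*$. Its order $sL$ is coprime to $r$. Let $\xi$ generate $\F_q^*$, and
put $\zeta=\xi^s\ne1$. For $t\in\xi K$ we have $t^{r+s-rq^h}=\zeta$, and $y=t^r$
runs through $\xi^rK$. Thus
\[
F(tx)-F(x)=x^r\bigl(x^s(\zeta y-1)^{q^h}+a(y-1)\bigr).
\]
Since $s\mid q^h-1$, injectivity fails as soon as $-a(y-1)/(\zeta y-1)$ is an
$s$-th power for some $y\in\xi^rK\setminus\{1,\zeta^{-1}\}$. The number of such $y$
is
\[
\frac1{q-1}\sum_{\chi^m=1}\ \sum_{\eta^s=1}\ \sum_{y\ne0,1,\zeta^{-1}}
\chi(\xi^{-r}y)\,\eta\Bigl(\frac{-a(y-1)}{\zeta y-1}\Bigr),
\]
where $\chi$ and $\eta$ are multiplicative characters of $\F_{q^e}$.

For $\chi=\eta=1$ the inner sum is $q^e-3$. Each of the other $q-2$ inner sums is a
nontrivial multiplicative character sum of a polynomial with three distinct roots.
By Weil's bound \cite[Theorem~5.41]{LN}, it has absolute value at most $2q^{e/2}$.
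As $q\ge7$ and $e\ge3$, we have $q^{e/2}>2q$. So $q^e-3>2(q-2)q^{e/2}$, and the
number is positive.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Hypothesis~\ref{hyp} cannot hold with $e=2$.
\end{proposition}
\begin{proof}
Here $L=q+1$ is even and $mr\equiv1\pmod L$, so $m\ge3$ is odd. Also
$m(2r+s)\equiv0\pmod L$, so $2r+s=\lambda L$ for an integer $\lambda$. For
$\tau\in\{0,2\}$ and $1\le\gamma\le(m-1)/2$, consider
\[
(i,j)=(\gamma s+\tau q,\ \gamma s-\tau),\qquad S=s(2\gamma+\tau m).
\]
We have $i+rS/s=L\bigl(\gamma\lambda+\tau(1+m\lambda)/2\bigr)$. So the pair is
admissible whenever $\gamma\lambda+\tau/2\equiv0\pmod m$. If $\gcd(\lambda,m)>1$,
take $\gamma=m/\gcd(\lambda,m)$ and $\tau=0$. Otherwise take $\tau=2$, and choose
$\gamma$ with $\gamma\lambda\equiv\pm1\pmod m$. Reflection changes the sign of
$\lambda$ modulo $m$, so we may assume $\gamma\lambda\equiv-1$.

We apply Lemma~\ref{lem:block} with $A=\tau+1\le m$ and $R=2\gamma s-\tau<q$. Since
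$s\ge2$, the pair is nonnegative and $\res iq=\gamma s\le R$. Suppose that $f>1$,
and put $x=\res{\gamma s}p$. Then $mx+\gamma$ is a multiple of $p$ lying strictly
between $0$ and $mp$. As $p>7m$, this gives $6<x<p-7$. Hence $\res ip=x$ and
$\res jp=x-\tau$ lie in $[A,p-A]$. Both conditions of Lemma~\ref{lem:block} hold,
which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $m\ge2$ and that $F$ permutes $\F_{q^e}$. By the assumption of the
theorem and Lemma~\ref{lem:prime}, Hypothesis~\ref{hyp} holds. This contradicts
Propositions~\ref{prop:higher} and~\ref{prop:quadratic}. So a permutation requires
$s=q-1$. In that case conditions (i)--(iii) are necessary and sufficient, by
\cite[Theorem~1.1]{NPYY} or \cite[Theorem~1.1]{Fan}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Choose $c\ge1$ coprime to $M$ with $cd\equiv(q-1)/m\pmod M$. Substitute $X^c$
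for $X$ and apply Theorem~\ref{thm:main}.

(b) Put $G(X)=X^r(X^s+a)^k$ and $H(X)=X^r(X^{ks}+a)$, so that $G(X^k)=H(X)^k$.
Suppose that $G$ is a permutation. Then (i) holds, and $H$ has no nonzero root.
Also $\gcd(r,k)=1$, since all values of $G$ are $\gcd(r,k)$-th powers and
$k\mid M$. If $H(x)=H(y)\ne0$, then $x^k=y^k$. So $y=\zeta x$ with $\zeta^k=1$, and
$H(y)=\zeta^rH(x)$ forces $\zeta=1$. Thus $H$ is a permutation, and
Theorem~\ref{thm:main} gives $m=1$, (ii) and (iii).

Conversely, assume that $m=1$ and that (i)--(iii) hold. For $u\in\F_{q^e}^*$,
\[
G(uX^k)=u^{r+ks}\bigl(X^r(X^{q-1}+au^{-s})\bigr)^k.
\]
We have $(-au^{-s})^L\ne1$, since its $k$-th power is $(-a)^{M/s}$. So the inner
binomial is a permutation. Hence $G$ maps the coset of $u$ modulo $k$-th powers
onto the coset of $u^r$. As $\gcd(r,k)=1$ and $G(0)=0$, the map $G$ is surjective.
\end{proof}

\end{document}
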